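# A short proof of the Gabai–Trnkova theorem on exceptional hyperbolic 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabai and Trnkova determined the manifolds covered by the exceptional hyperbolic 3-manifolds, using a large computation of length and ortholength spectra. We replace that computation by an argument that can be checked by hand. The three manifolds at issue are threefold cyclic branched covers of two-bridge links, and all their manifold quotients come from symmetries of these links.

## 1. Introduction

Let $N_0,\dots,N_6$ be the exceptional manifolds attached to the seven regions of Gabai, Meyerhoff and Thurston [GMT]. Write $N_i=\mathbb H^3/G_i$. Coverings $\pi:N\to M$ and $\pi':N\to M'$ are *topologically conjugate* if $\beta\pi=\pi'\alpha$ for some homeomorphisms $\alpha:N\to N$ and $\beta:M\to M'$.

**Theorem 1** (Gabai–Trnkova [GT]). *If $N_i\to M$ is a nontrivial covering, then $i\in\{2,4\}$ and the degree is $2$. For each of $i=2,4$ such a covering exists and is unique up to topological conjugacy. The bases are the manifolds called $m010(-2,3)$ and $m371(1,3)$ in the SnapPea census.*

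### Previous work

Jones and Reid [JR] settled the case of $N_0$ and showed that $N_5\cong N_6$. Reid [CLLM, Appendix] settled $N_1$ and $N_5$. Like [GT], we quote these cases and treat $N_2,N_3,N_4$.

The only previous proof I know for these three manifolds is that of [GT]. It lists their closed geodesics up to lengths $3.18$, $6.72$ and $6.53$, which for $N_3$ means examining about $10^8$ group elements. It then computes tube radii and ortholength spectra. Finally it considers each possible preimage of a shortest geodesic of $M$, separately for exceptional and non-exceptional $M$.

### What is new

We compute no geodesic lengths, tube radii or Dirichlet domains. We deduce Theorem 1 from the following description, which I have not found in the literature.

**Theorem 2.** *For $i=2,3,4$, the manifold $N_i$ is a threefold cyclic branched cover of the two-bridge link $\mathfrak b(12,5)$, $\mathfrak b(25,7)$, $\mathfrak b(24,7)$, respectively. Symmetries of the link lift to a lattice $E_i\subset\mathrm{PSL}_2(\mathbb C)$ in which $G_i$ is normal, of index $24$, $12$, $24$, respectively. If $\Lambda\subset \mathrm{PSL}_2(\mathbb C)$ is a lattice containing $G_i$, with $[\Lambda:G_i]<24$ in case $i=3$, then $\Lambda\subset E_i$.*

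For $i=2,4$ the last assertion reduces to Borel's volume formula. For $i=3$ a prime above $7$ reduces it to three calculations with permutations of at most seven letters.

### Results used

We need the following data about the $N_i$, all of which predate [GT]. In words, the capitals $F,W,X,Y,Z$ denote the inverses of $f,w,x,y,z$.

**(D1)** $G_i=\langle f,w\mid r_1,r_2\rangle$, with the relators below [GMT, CLLM].

| $i$ | $r_1$ | $r_2$ |
|---|---|---|
| 2 | `FwfwfWffWfwfwFww` | `FFwFFwwFwfwfwFww` |
| 3 | `FFwfwFFwwFWFwFWfWFWffWFWfWFwFWFww` | `FFwfwFwfWfwfWWfwfWfwFwfwFFwwFWFww` |
| 4 | `FFwfwFwfWfwfWfwFwfwFFwwFWFwFWFww` | `FFwfwFwfwFFwwFWFwFWfWFWfWFwFWFww` |

Abelianizing gives $H_1(N_3)=(\mathbb Z/7)^2$ and $|H_1(N_2)|=|H_1(N_4)|=48$.

**(D2)** The invariant trace fields of $N_2,N_3,N_4$ have degrees $2,12,3$ [CLLM, §3].

**(D3)** $\operatorname{vol}N_2<4$, and $\operatorname{vol}N_3,\operatorname{vol}N_4<8$. The values are $3.66\ldots$, $7.73\ldots$, $7.51\ldots$. See [JR] and [CLLM, §4] for $N_2,N_4$, and [L], as quoted in [GT, §2.2], for $N_3$.

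We also use geometrization, Mostow rigidity, the standard arithmetic theory of Kleinian groups [MR], and three general theorems.

**(T1)** A smooth orientation-preserving action of a finite group on a closed hyperbolic 3-manifold is conjugate to an isometric action [BLP; DL, Theorem H].

**(T2)** If $q^2\not\equiv1\pmod p$, a finite group of orientation-preserving diffeomorphisms of $S^3-\mathfrak b(p,q)$ has order at most $4$. Indeed, it embeds in the orientation-preserving isometry group of this hyperbolic manifold, which is $(\mathbb Z/2)^2$ [ALSS, §4, Proposition 4.1].

**(T3)** Every closed orientable hyperbolic 3-manifold has volume greater than $0.94$ [GMM, Mi].

The data (D1)–(D3) and theorem (T3) were obtained with computer assistance. The proof in [GT] starts from the same sources.

**The census names.** A census name refers to data stored in SnapPea, so attaching one to a manifold requires a look-up. We construct the two quotients and prove their uniqueness without the census. The look-up reported in [GT, §§2.1, 2.3] finds $N_2$ among the double covers of $m010(-2,3)$, and $N_4$ among those of $m371(1,3)$. By uniqueness these are our quotients. We use the look-up only for this naming.

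**Borrowed ideas.** The use of maximal arithmetic groups in this problem goes back to [JR]. The spherical model in §3 is classical [Sa]. The free involution of $\mathfrak b(p,q)$ when $p$ is even and $q^2\equiv1\pmod{2p}$ is also known; see [SS], which credits Boileau and Weidmann. The polynomials in §4 are specializations of Riley's [Ri].

## 2. The branched covers

Let $(p,q)=(12,5),(25,7),(24,7)$ for $i=2,3,4$, and let $L=\mathfrak b(p,q)$. Put $\epsilon_j=(-1)^{\lfloor jq/p\rfloor}$. The group of $L$ is generated by two meridians $a,b$, with the single relator [BZ, Chapter 12]
$$R=a^{\epsilon_0}b^{\epsilon_1}a^{\epsilon_2}\cdots b^{\epsilon_{2p-1}}.$$
Here $\epsilon_0=1$, $\epsilon_{j+p}=-\epsilon_j$, and $\epsilon_{p-j}=\epsilon_j$ for $0<j<p$. Let
$$\Gamma=\langle a,b\mid a^3,b^3,R\rangle,$$
and let $G$ be the kernel of the map $\Gamma\to\mathbb Z/3$ given by $a,b\mapsto1$. Then $G$ is the fundamental group of a threefold cyclic cover $N\to S^3$ branched over $L$.

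**Lemma 3.** *$N$ is homeomorphic to $N_i$.*

*Proof.* Put $x=ba^{-1}$, $y=axa^{-1}$ and $z=aya^{-1}$. By Reidemeister–Schreier, $G$ is generated by $x,y,z$ with relators $xyz$, $R$, $aRa^{-1}$ and $a^2Ra^{-2}$. The last two are obtained from $R$ by cycling $x,y,z$.

The word $a^{-1}R$ is conjugate to $a^{-1}$ or $b^{-1}$. Hence in $\mathbb Z/3*\mathbb Z/3$ we have
$$(a^2Ra^{-2})(aRa^{-1})R=(a^{-1}R)^3=1.$$
So any two of these three relators suffice.

To rewrite $R$, read it from the left and keep track of the exponent sum modulo $3$. A letter $b$ raising the sum from $0,1,2$ contributes $x,y,z$. A letter $b^{-1}$ lowering it to $0,1,2$ contributes $X,Y,Z$. The results are:

| $i$ | lengths of the runs of signs in $\epsilon_0,\dots,\epsilon_{p-1}$ | $R$ |
|---|---|---|
| 2 | $3,2,3,2,2$ | `yZyxZxZyZXyX` |
| 3 | $4,4,3,4,3,4,3$ | `yxZXyZXzyXYzXYxzXYzyXzyZX` |
| 4 | $4,3,4,3,4,3,3$ | `yxZyxYZxzYxzYZxYZyxZXyZX` |

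Set $f=x^{-1}$ and $w=y$, so that $z=Wf$. The three relators are obtained by substituting for $(x,y,z)$ the triples
$$\mathrm I=(F,w,Wf),\qquad \mathrm{II}=(w,Wf,F),\qquad \mathrm{III}=(Wf,F,w).$$
Compare the resulting words with (D1), up to cyclic rotation; no cancellation is needed. For $i=2,4$, substitution III gives $r_1^{-1}$ and I gives $r_2$. For $i=3$, substitution I gives $r_1^{-1}$ and II gives $r_2^{-1}$.

Thus $G\cong G_i$. Geometrization and Mostow rigidity give $N\cong N_i$. ∎

## 3. Symmetries of the link

Let $\Sigma$ be the unit sphere in $\mathbb C^2$ and let $\mu=e^{\pi i/p}$. Define orientation-preserving isometries of $\Sigma$ by
$$\rho(z_1,z_2)=(\mu z_1,\mu^qz_2),\qquad \kappa(z_1,z_2)=(z_1,-z_2),$$
$$J(z_1,z_2)=(\bar z_1,\bar z_2),\qquad \phi(z_1,z_2)=(z_2,z_1).$$
The lens space $\Sigma/\langle\rho^2\rangle$ is the double branched cover of $L$, with covering involution $J$. So for $D=\langle\rho^2,J\rangle$, the quotient $\Sigma/D$ is $S^3$ with branch set $L$ [Sa]. Put
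$$V=\langle\rho,\kappa,J\rangle/D\quad(i=3),\qquad V=\langle\rho,\kappa,J,\phi\rangle/D\quad(i=2,4).$$
For $i=2,4$ we have $q^2=2p+1$ and $p$ even, so $\phi\rho\phi=\rho^q$ and $\phi\kappa\phi=\rho^p\kappa$ with $\rho^p\in D$. It follows that $D$ is normal in each case, and that $V$ is $(\mathbb Z/2)^2$ for $i=3$ and $(\mathbb Z/2)^3$ for $i=2,4$. The group $V$ acts on $(S^3,L)$.

**Lemma 4.** *For $i=3$, every element of $V$ has a fixed point in $S^3$. For $i=2,4$, exactly one element $\nu$ has none.*

*Proof.* A coset of $D$ has a fixed point in $\Sigma/D$ exactly when one of its members has a fixed point in $\Sigma$. A coset not involving $\phi$ contains a map $(\alpha\bar z_1,\beta\bar z_2)$, and such a map fixes a circle.

A coset involving $\phi$ consists of the maps
$$(\alpha z_2,\beta z_1)\quad\text{and}\quad(\alpha\bar z_2,\beta\bar z_1),\qquad(\alpha,\beta)=(\mu^l,\varepsilon\mu^{ql}),$$
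where the sign $\varepsilon$ and the parity of $l$ are fixed. The first map has a fixed point exactly when $\alpha\beta=1$, and the second exactly when $\alpha=\beta$. So we ask whether $\mu^{(q+1)l}$ or $\mu^{(q-1)l}$ can equal $\varepsilon$.

The orders of $\mu^{q+1},\mu^{q-1}$ are $4,6$ for $i=2$ and $6,8$ for $i=4$. For $\varepsilon=-1$ there is an odd solution $l=3$, and an even solution $l=2$ or $l=4$. For $\varepsilon=1$ there is the even solution $l=0$, and no odd solution. Thus $\nu=\rho\phi D$. ∎

Every element of $V$ lifts to $N$. This is clear when $L$ is a knot. For $i=2,4$, orient $L$ by the meridians $a,b$. Its linking number is $\pm(\epsilon_1+\epsilon_3+\dots+\epsilon_{p-1})$, which is $\pm2$ or $\pm4$. As this is nonzero, each element of $V$ either preserves the orientation of $L$ or reverses it on both components. It therefore preserves the kernel of the map to $\mathbb Z/3$.

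The lifts form a group $\widehat V$ of order $3|V|$, in which the deck group is normal. By (T1) we may assume that $\widehat V$ acts isometrically. Lifting to $\mathbb H^3$ gives lattices
$$G\subset\Gamma\subset E\subset\mathrm{PSL}_2(\mathbb C),\qquad E/G=\widehat V,\qquad E/\Gamma=V.$$
This $E$ is the group $E_i$ of Theorem 2.

For $i=3$, the normalizer of $\Gamma$ modulo $\Gamma$ is a finite group acting effectively on $S^3-L$. Since $7^2\not\equiv1\pmod{25}$, (T2) gives:
$$\text{for } i=3,\ E \text{ is the normalizer of }\Gamma\text{ in }\mathrm{PSL}_2(\mathbb C).\tag{1}$$

**Lemma 5.** *For $i=3$, no nontrivial subgroup of $\widehat V$ acts freely on $N$. For $i=2,4$, such subgroups exist, have order $2$, and are all conjugate.*

*Proof.* Elements of order $3$ are deck transformations, and so have fixed points. A subgroup acting freely therefore embeds in $V$, and its nontrivial elements are involutions.

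If an involution of $\widehat V$ lies over an element with a fixed point in $S^3$, it preserves a fibre of one or three points, and so fixes one of them. Hence a free involution lies over $\nu$. Conversely, any involution over $\nu$ is free.

The subgroups in question are thus exactly the Sylow $2$-subgroups of the preimage of $\langle\nu\rangle$, a group of order $6$. ∎

It remains to show that the lattices of Theorem 2 lie in $E$.

## 4. Traces

Lift $a,b$ to matrices of order $3$ in $\mathrm{SL}_2(\mathbb C)$, so that both have trace $-1$. Put $\tau=-\operatorname{tr}ab$. Since $\Gamma$ is generated by squares, its invariant trace field is its trace field $k=\mathbb Q(\tau)$. In particular $\tau$ is not real [MR, §3.3].

An irreducible pair in $\mathrm{SL}_2(\mathbb C)$ is determined up to conjugacy by its two traces and the trace of its product, and its centralizer is $\pm1$. So there are commuting involutions $s,\sigma\in\mathrm{PSL}_2(\mathbb C)$ such that conjugation by $s$ exchanges $a$ and $b$, and conjugation by $\sigma$ inverts both.

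Put $n=(q-1)/2$ and
$$c=as,\qquad P=sc^n,\qquad Q=c^na,\qquad d=PQ^{-1}.$$
Using only $s^2=1$ and $b=sas$, we have
$$R=aUa^{-1}U^{-1},\qquad U=sa^{\epsilon_1}sa^{\epsilon_2}\cdots sa^{\epsilon_{p-1}}s.$$
The runs of signs listed in §2 give
$$U=d^3P\quad(i=3),\qquad aUa=d^{-n}Q\quad(i=2,4).\tag{2}$$
The relation $R=1$ says that the element in (2) commutes with $a$.

**Lemma 6.** *The minimal polynomial of $\tau$ is $t^2+1$ for $i=2$, and $t^3-t+2$ for $i=4$. For $i=3$ it is*
$$\Psi(t)=t^{12}+4t^{11}+t^{10}-9t^9+4t^8+21t^7-10t^6-19t^5+16t^4+8t^3-9t^2-2t+1.$$

*Proof.* Lift $s$ to $\mathrm{SL}_2(\mathbb C)$, and put $\gamma=\operatorname{tr}c$ and $\delta=\operatorname{tr}d$. Then $s^2=-1$ and $c^2=-ab$, so $\gamma^2=\tau+2\neq0$.

Choose a linear functional $\lambda$ on $M_2(\mathbb C)$ with $\lambda(1)=\lambda(a)=0$ and $\lambda(s)=1$. It vanishes on every matrix commuting with $a$. Since $a$ is not conjugate to $-a$, it vanishes on the matrix in (2).

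Define $S_{-1}=0$, $S_0=1$ and $S_{j+1}(t)=tS_j(t)-S_{j-1}(t)$. By Cayley–Hamilton, the powers of any $g\in\mathrm{SL}_2(\mathbb C)$ satisfy this recurrence with $t=\operatorname{tr}g$. Starting from $sc^{-1}=a^{-1}$ and $c^{-1}a=-s$, we obtain
$$\lambda(P)=S_n(\gamma),\quad\lambda(Q)=S_{n-1}(\gamma),\quad\operatorname{tr}P=S_{n-1}(\gamma),\quad\operatorname{tr}Q=-S_n(\gamma).$$
Also $\operatorname{tr}PQ=\operatorname{tr}c^{2n+1}$. Therefore
$$\delta=\operatorname{tr}P\operatorname{tr}Q-\operatorname{tr}c^{2n+1}=-\gamma h,\qquad h=\begin{cases}\tau^2&(n=2),\\ \tau^3-\tau+1&(n=3).\end{cases}$$
In particular $\delta^2=(\tau+2)h^2$. Since $dQ=P$, the recurrence also gives
$$d^jP=S_j(\delta)P-S_{j-1}(\delta)Q,\qquad d^{-j}Q=S_j(\delta)Q-S_{j-1}(\delta)P.$$

Now apply $\lambda$ to (2). For $i=2$, after dividing by $\gamma$,
$$0=\delta^2-1+(\tau+1)h=(\tau^2+1)(\tau+1)(\tau^2+\tau-1).$$
Only the first factor has non-real roots.

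For $i=4$, after dividing by $-\gamma$,
$$\begin{aligned}0&=(\tau+1)h(\delta^2-2)+\tau(\delta^2-1)\\&=\tau(\tau+1)(\tau^3-\tau+2)(\tau^6+2\tau^5-2\tau^4-2\tau^3+4\tau^2-\tau-1).\end{aligned}$$
The sextic is irreducible, since modulo $2$ it is the irreducible polynomial $t^6+t+1$. By (D2), $\tau$ is a root of the cubic.

For $i=3$, after changing sign,
$$0=\tau(\tau+2)h(\delta^2-2)+(\tau+1)(\delta^2-1)=\Psi(\tau).$$
By (D2), $\Psi$ is the minimal polynomial. ∎

As a check, $\Psi(t-1)$ is the degree $12$ polynomial for $\operatorname{tr}f$ found by Gröbner bases in [CLLM, §6]. We shall use
$$\Psi(-2)=1,\qquad\Psi(1+u)=7+77u+331u^2+\cdots.\tag{3}$$

## 5. One lattice containing all the candidates

Let $A\subset M_2(\mathbb C)$ be the $k$-span of $1,a,b,ab$. This is the invariant quaternion algebra of $G$. By [MR, §3.6],
$$A\cong\left(\frac{\operatorname{tr}^2a-4,\ \operatorname{tr}[a,b]-2}{k}\right)=\left(\frac{-3,\ (\tau-1)(\tau+2)}{k}\right).\tag{4}$$
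The commensurator of $G$ in $\mathrm{PSL}_2(\mathbb C)$ normalizes $A$, and so lies in $A^\times/k^\times$ by Skolem–Noether. It therefore acts on the Bruhat–Tits tree $T_{\mathfrak p}$ at every finite prime $\mathfrak p$ where $A$ splits.

The matrices $x,y,z$ all have trace $\tau+1$, an algebraic integer, and $xyz=1$. Thus $x,y$ generate an order in $A$ over the integers of $k$. Hence the fixed set $T_{\mathfrak p}^G$ is a subtree containing at least one vertex. The trace identity for a commutator gives
$$\operatorname{tr}[x,y]-2=-(\tau-1)^2(\tau+2).\tag{5}$$

**Lemma 7.**

1. *For $i=2$, the algebra $A$ ramifies exactly at two primes, of norms $2$ and $5$. For $i=4$, it ramifies exactly at the real place and at one prime of norm $2$. In both cases every $T_{\mathfrak p}^G$ is a single vertex.*
2. *For $i=3$, the ideal $\mathfrak q=(\tau-1)$ is a prime of norm $7$ at which $A$ splits, and $T^G_{\mathfrak q}$ is a closed edge $e$. Every other $T_{\mathfrak p}^G$ is a single vertex. The stabilizer of $e$ in $\mathrm{PGL}_2(k_{\mathfrak q})$ has a torsion-free normal pro-$7$ subgroup $I$, of index $12$, containing $G$.*

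*Proof.* If $A$ ramifies at $\mathfrak p$, then $x,y$ commute modulo the maximal ideal of the local maximal order. If $G$ fixes an edge of $T_{\mathfrak p}$, they are simultaneously triangular modulo $\mathfrak p$. Either way $\operatorname{tr}[x,y]\equiv2\pmod{\mathfrak p}$. By (5), only primes dividing $(\tau-1)(\tau+2)$ need attention.

When the residue field is $\mathbb F_2$ or $\mathbb F_5$, the extension $k_{\mathfrak p}(\sqrt{-3})$ is unramified and quadratic. By (4), $A$ then ramifies exactly when $(\tau-1)(\tau+2)$ has odd valuation.

*Case $i=2$.* The ideals $(\tau-1)$ and $(\tau+2)$ are primes of norms $2$ and $5$. So $A$ ramifies at both.

*Case $i=4$.* The cubic has discriminant $-104$. This is also the discriminant of $k$, because $-26\not\equiv0,1\pmod4$. The real root lies in $(-2,1)$, so both entries of (4) are negative at the real place, and $A$ ramifies there.

The primes above $2$ are $(\tau)$ and $(\tau-1)$, both of norm $2$. The element $\tau+2$ has norm $4$ and is prime to $\tau-1$, so $(\tau+2)=(\tau)^2$. Hence $A$ ramifies at $(\tau-1)$ and splits at $(\tau)$. Modulo $(\tau)$, the characteristic polynomial of $x$ is $t^2+t+1$. This is irreducible over $\mathbb F_2$, so $x$ fixes no edge.

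*Case $i=3$.* By (3), $\tau+2$ is a unit and $u=\tau-1$ has norm $7$. Let $\omega\in\mathbb Z_7$ be a primitive cube root of unity. The multiplication table of $1,a,b,ab$ depends only on traces, so we can identify $A\otimes_k k_{\mathfrak q}$ with $M_2(k_{\mathfrak q})$ by
$$a=\begin{pmatrix}\omega&1\\0&\omega^2\end{pmatrix},\qquad b=\begin{pmatrix}\omega&0\\-u&\omega^2\end{pmatrix}.\qquad\text{Then}\quad x=\begin{pmatrix}1&-\omega\\-\omega^2u&1+u\end{pmatrix}.$$
Let $e$ be the edge fixed by the invertible integral matrices that are upper triangular modulo $u$. Let $I$ be the image in $\mathrm{PGL}_2(k_{\mathfrak q})$ of those that are upper unitriangular modulo $u$. This is a pro-$7$ group, normal of index $2\cdot6$ in the stabilizer of $e$. It contains $x$ and its conjugates $y,z$ by powers of $a$, and hence contains $G$.

At the two ends of $e$, the matrix $x$ reduces to the nontrivial unipotents
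$$\begin{pmatrix}1&-\omega\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\-\omega^2&1\end{pmatrix}.$$
It therefore moves every edge adjacent to $e$. So $T_{\mathfrak q}^G=e$.

Finally, the minimal polynomial of $\tau$ over $\mathbb Q_7$ divides $\Psi$ and reduces to a power of $t-1$. Since $7\nmid331$, (3) gives $[k_{\mathfrak q}:\mathbb Q_7]\le2$. An element of order $7$ in $\mathrm{PGL}_2(k_{\mathfrak q})$ would have $\operatorname{tr}^2/\det=2+\zeta+\zeta^{-1}$, with $\zeta$ a primitive seventh root of unity. This number has degree $3$ over $\mathbb Q_7$. So there is no such element, and $I$ is torsion-free. ∎

Let $C$ be the group of elements of the commensurator of $G$ that preserve every set $T_{\mathfrak p}^G$. It contains $E$, since $E$ normalizes $G$.

**Lemma 8.** *$C$ is a lattice, and it contains every $\Lambda$ as in Theorem 2.*

*Proof.* If $G$ is non-arithmetic, its commensurator is discrete by Margulis's theorem [MR, §10.3]. Suppose that $G$ is arithmetic. A maximal order of $A$ contains $x,y$ exactly when its vertex in each tree is fixed by $G$. So $C$ permutes these maximal orders and normalizes their intersection $\mathcal O$, which is an order. Hence $C$ normalizes the lattice $P\mathcal O^1$ given by the elements of norm one. In both cases $C$ is discrete, and it is a lattice because it contains $G$.

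The group $\Lambda$ has a finite orbit on each $T_{\mathfrak p}$. It therefore fixes a point, which must lie in $T_{\mathfrak p}^G$. If $T_{\mathfrak p}^G$ is a vertex, $\Lambda$ preserves it.

It remains to consider the edge $e$ when $i=3$. Suppose that $\Lambda$ does not preserve $e$. Then it fixes an endpoint, and acts on the eight edges there through $\mathrm{PGL}_2(\mathbb F_7)$. Its image contains two nontrivial unipotent subgroups with different fixed points. These generate $\mathrm{PSL}_2(\mathbb F_7)$, of order $168$. The image of $G$ has order $7$, so $[\Lambda:G]\ge24$, contrary to hypothesis. ∎

We now prove that $C=E$.

## 6. The manifolds $N_2$ and $N_4$

Here $k$ has exactly one complex place, the traces are integral, and $A$ ramifies at every real place. So $G$ is arithmetic [MR, Theorem 8.3.2].

By Lemma 7, the order $\mathcal O$ above is maximal, and $P\mathcal O^1\subset C$. Borel's formula [Bo; MR, §11.1] states that
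$$\operatorname{covol}(P\mathcal O^1)=\frac{|\operatorname{disc}k|^{3/2}\,\zeta_k(2)}{(4\pi^2)^{[k:\mathbb Q]-1}}\prod_{\mathfrak p\text{ ramified in }A}(\mathrm N\mathfrak p-1).$$
We need only the trivial estimate $\zeta_k(2)>1$.

The reduced norm gives a homomorphism $C\to k^\times/k^{\times2}$. Its kernel is $P\mathcal O^1$, because an element of norm one fixing the vertex of $\mathcal O$ in every tree lies in $\mathcal O$. Classes in its image are positive at real places. They also have even valuation at every prime where $A$ splits, because $C$ fixes a vertex there.

Both fields have class number one. For the cubic field, the Minkowski bound is less than $3$, and the two primes of norm $2$ are principal. So each class in the image is represented by a unit times a product of generators of the primes ramified in $A$.

For $i=2$ there are two classes of units modulo squares, and two such primes. Thus $[C:P\mathcal O^1]\le8$, and
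$$\operatorname{covol}(C)>\frac18\cdot\frac{8\cdot4}{4\pi^2}>0.1.$$

For $i=4$ there are four classes of units and one such prime. Positivity removes half of the resulting eight classes. Thus $[C:P\mathcal O^1]\le4$, and
$$\operatorname{covol}(C)>\frac14\cdot\frac{104^{3/2}}{16\pi^4}>0.17.$$

In both cases (D3) gives $[C:G]<48$. Since $E\subset C$ and $[E:G]=24$, we conclude that $C=E$.

## 7. The manifold $N_3$

The involutions $s,\sigma$ normalize $\Gamma$, so they lie in $E$ by (1).

**Lemma 9.** *In any action of $E$ on at most seven points, $G$ acts trivially.*

*Proof.* Add fixed points so that there are seven. We use the same letters for elements and their permutations, and multiply permutations from left to right. Since $H_1(G)=(\mathbb Z/7)^2$, it suffices to show that the permutation group $\langle a,b\rangle$ is solvable of order prime to $7$.

By (2), the permutation $U=d^3P$ must commute with $a$. This excludes the following three pairs $(a,s)$, because in each row $U$ sends $\{1,2,3\}$ to a set that is not an orbit of $a$.

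| $a$ | $s$ | $P=s(as)^3$ | $Q=(as)^3a$ | $d=PQ^{-1}$ | $U=d^3P$ |
|---|---|---|---|---|---|
| $(123)$ | $(14)(25)$ | $(12435)$ | $(354)$ | $(125)$ | $(12435)$ |
| $(123)(456)$ | $(17)(24)(35)$ | $(13542)$ | $(17)(23564)$ | $(127)(56)$ | $(135642)$ |
| $(123)(456)$ | $(17)(24)(36)$ | $(15)(273)(46)$ | $(247635)$ | $(135)(2476)$ | $(15)(24763)$ |

The permutations $a$ and $b=sas$ have the same cycle type, and we may assume that they are nontrivial.

*Case 1: they are 3-cycles.* If their supports meet in exactly one point, relabel so that $a=(123)$ and $b=(345)$. This is the pair $(a,sas)$ of the first row, so it violates $R=1$. Otherwise $\langle a,b\rangle$ is $(\mathbb Z/3)^2$ or embeds in $\mathrm{Sym}(4)$.

*Case 2: they are products of two 3-cycles, with the same fixed point.* An outer automorphism of $\mathrm{Sym}(6)$ turns them into two 3-cycles satisfying $R=1$. Case 1 used only this relation, so it applies.

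*Case 3: they are products of two 3-cycles, with different fixed points.* Relabel so that $a=(123)(456)$ and $s$ exchanges $7$ and $1$. If $s$ preserves $\{2,3\}$, then $\langle a,b\rangle\subset\mathrm{Sym}(4)\times\mathrm{Sym}(3)$, and we are done.

Otherwise $s$ sends one of $2,3$ into $\{4,5,6\}$. Now $\sigma$ inverts $a$ and commutes with $s$. So it fixes $7$ and $1$, exchanges $2$ and $3$, and preserves $\{4,5,6\}$. Hence $s$ sends both $2$ and $3$ into $\{4,5,6\}$. After cycling the labels $4,5,6$, we are in the second or third row, which is impossible. ∎

Let $K=C\cap I$, with $I$ as in Lemma 7. Then $K$ contains $G$, is torsion-free, and is normal of index at most $12$ in $C$. So $\mathbb H^3/K$ is a closed orientable manifold. By (D3) and (T3), $[K:G]\le8$.

The group $E$ acts by conjugation on the set of cosets $K/G$ and fixes the trivial coset. By Lemma 9, $G$ acts trivially on this set. That is, $G$ is normal in $K$. Put $H=K/G$.

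Suppose that $a$ fixes $gG\in H$. Then $g$ normalizes $\langle G,a\rangle=\Gamma$, so $g\in E\cap K$ by (1). But $E\cap K=G$ by Lemma 5, since $K$ is torsion-free. So $a$ fixes only the identity of $H$, and $|H|\in\{1,4,7\}$.

The element $a=\sigma a\sigma^{-1}a^{-1}$ is a commutator in $E$. If $H$ is cyclic, its automorphism group is abelian, so $a$ acts trivially and $H=1$.

The remaining possibility is $H=(\mathbb Z/2)^2$. This group would act freely on $N_3$, which is a mod $2$ homology sphere. Smith's theorem [Sm] says that there is no such action.

Thus $K=G$. Hence $[C:G]\le12=[E:G]$, and $C=E$. Together with Lemmas 3 and 8 and §6, this proves Theorem 2. ∎

## 8. Proof of Theorem 1

Let $N_i\to M$ be a nontrivial covering. By [JR] and [CLLM, Appendix], $i\in\{2,3,4\}$.

A closed non-orientable 3-manifold has positive first Betti number, and so do its finite covers. Since $H_1(N_i)$ is finite, $M$ is orientable. By geometrization and Mostow rigidity, the covering is topologically conjugate to
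$$\mathbb H^3/G\to\mathbb H^3/\Lambda$$
for a torsion-free lattice $\Lambda\supsetneq G$ in $\mathrm{PSL}_2(\mathbb C)$. By (D3) and (T3), $[\Lambda:G]\le8$.

Theorem 2 gives $\Lambda\subset E$. So $\Lambda/G$ is a nontrivial subgroup of $\widehat V$ acting freely on $N_i$. By Lemma 5, $i\neq3$ and the degree is $2$.

The same lemma shows that for $i=2,4$ such subgroups exist and are conjugate in $\widehat V$. A conjugating isometry descends to the quotients, so the corresponding coverings are topologically conjugate. The census names of the two bases are attached as explained in §1. ∎
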